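\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dg}{\ensuremath{\dagger}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Negatives in \dg-categories and\\the field of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vicary proved that finite \dg-limits and a simple tensor unit force the scalars of a nontrivial monoidal \dg-category to embed into an involutive field of characteristic~0 whose fixed field can be ordered. We give a short proof of a stronger statement: the scalars are themselves such a field. The proof rests on the fact that $\id+f;f^\dagger$ is invertible for every morphism $f$, which can be established without subtraction. One choice of $f$ then produces negatives, and another gives the characteristic and the order. If the self-adjoint scalars are Dedekind-complete, it follows that the scalars are the real or the complex numbers.
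\end{abstract}

\section{Introduction}

The aim of this paper is to give a short route from the completeness properties of a category of physical processes to the arithmetic of its amplitudes. We work in the setting of Vicary~\cite{vicary}, which builds on the categorical quantum mechanics of Abramsky and Coecke~\cite{ac}. Processes can be composed, added, reversed and run side by side, and systems can be combined and constrained in a way that respects reversal. The amplitudes, or \emph{scalars}, are the processes from the neutral system to itself. Nothing in these assumptions mentions subtraction or division, so at the outset the scalars are only known to form a semiring.

The main theorem of~\cite{vicary} embeds this semiring into a field with the basic algebraic features of the complex numbers. Its proof constructs the field from outside, first adjoining differences and then fractions. This requires separate arguments for additive cancellation, multiplicative cancellation, cancellation of formal differences, and an exchange law that controls sums of squares. To arrive at the complex numbers, one must then classify a family of Dedekind-complete semirings.

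Later authors have shown that the scalars form a field, or a division ring, under stronger hypotheses. Heunen~\cite{heunen} does so by adding the axiom that every isometry is a kernel, together with a generator condition. Heunen and Kornell~\cite{hk} and Lack and Tobin~\cite{lt} follow this route, and obtain negatives from the kernel of the codiagonal. Di Meglio~\cite{dimeglio} obtains negatives without a generator, from the axiom that every diagonal is a kernel. Each of these arguments uses its kernel axiom to produce negatives, and no such axiom is among the hypotheses of~\cite{vicary}.

We show that negatives are present all along. A \dg-equalizer applied to the graph of a morphism $f$ makes $\id+f;f^\dagger$ invertible. In particular, the matrix
\[
\begin{pmatrix}2&1\\1&2\end{pmatrix}
\]
is invertible, and an off-diagonal entry of its inverse plays the role of $-\frac13$. Once we can subtract, Schur's lemma lets us divide. The invertibility of $\id+f;f^\dagger$ also says that $-1$ is not a sum of squares of self-adjoint scalars, and this completes the proof.

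The invertibility statement has a long history. For operators on Hilbert space it goes back to von Neumann~\cite{vn}, as does the idea of proving it by means of the graph. Its closest categorical form is due to Di Meglio~\cite{dimeglio}, who proves it, under the name \emph{symmetry}, for categories already known to have negatives. He also observes that $m;m^\dagger$ is invertible when $m$ represents the same subobject as an isometry, which is the mechanism we use. The step that is new, to our knowledge, is to prove invertibility first and deduce negatives from it.

We prove every categorical lemma that we need, apart from the standard identity $\lambda_I=\rho_I$ for monoidal categories. From algebra we quote the Artin--Schreier criterion, which is also used in~\cite{vicary}, and the uniqueness of the complete ordered field.

\section{\dg-Limits, graphs and negatives}

\subsection*{The \dg-limits we need}

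As in~\cite{vicary}, we write $f;g$ for $f$ followed by $g$. A \emph{\dg-category} assigns to each $f:A\to B$ an adjoint $f^\dagger:B\to A$, with $f^{\dagger\dagger}=f$, $\id^\dagger=\id$ and $(f;g)^\dagger=g^\dagger;f^\dagger$. We call $f$ an \emph{isometry} if $f;f^\dagger=\id$.

The definition of a \dg-limit presupposes an enrichment in commutative monoids: each hom-set is a commutative monoid under $+$, and composition preserves $+$ and $0$ in each variable. A \emph{\dg-limit} of a finite forest-shaped diagram is a limit whose projections $l_X$ to the leaves satisfy $\sum_X l_X;l_X^\dagger=\id$. Only two special cases will be used.
\begin{itemize}
\item A \emph{\dg-product} is a product $A_1\oplus\dots\oplus A_n$ whose projections satisfy
\begin{equation}\label{norm}
\textstyle\sum_i p_i;p_i^\dagger=\id.
\end{equation}
\item A \emph{\dg-equalizer} is an equalizer of a parallel pair which is also an isometry.
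\end{itemize}
Throughout this section we work in a \dg-category with finite \dg-products and \dg-equalizers.

\subsection*{Matrices}

We first recall the usual matrix calculus. The \emph{entries} of a morphism $f:\bigoplus_i A_i\to\bigoplus_j B_j$ are $f_{ij}:=p_i^\dagger;f;p_j$. With this convention a map from a single object into a \dg-product is a row, and a map from a \dg-product to a single object is a column.

\begin{lemma}[Matrices]\label{matrices}
Taking entries is an additive bijection between morphisms and matrices. It sends identities to identity matrices, and satisfies
\[
\textstyle (f;g)_{ik}=\sum_j f_{ij};g_{jk},\qquad (f^\dagger)_{ji}=(f_{ij})^\dagger.
\]
Moreover, $(f+g)^\dagger=f^\dagger+g^\dagger$ for all parallel $f$ and $g$.
\end{lemma}

\begin{proof}
Let $u_i$ be the map from $A_i$ into the product for which $u_i;p_j$ is $\id$ if $j=i$ and $0$ otherwise. Precomposing \eqref{norm} with $u_i$ gives $p_i^\dagger=u_i$, so the identity has the identity matrix. This and \eqref{norm} show that $(f_{ij})\mapsto\sum_{i,j}p_i;f_{ij};p_j^\dagger$ is inverse to taking entries, which is clearly additive. The formula for $f;g$ follows by inserting \eqref{norm} between the factors, and the formula for $f^\dagger$ is immediate from the definition. Finally, $f+g=(f\ \ g);\binom{\id}{\id}$ has adjoint $(\id\ \ \id);\binom{f^\dagger}{g^\dagger}=f^\dagger+g^\dagger$.
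\end{proof}

\subsection*{The graph of a morphism}

The next lemma is the only point in the proof of the main theorem at which an equalizer needs to be an isometry.

\begin{lemma}[Graph]\label{graph}
For every $f:A\to B$, the morphism $\id_A+f;f^\dagger$ is invertible.
\end{lemma}

\begin{proof}
Consider the graph $\gamma:=(\id_A\ \ f):A\to A\oplus B$. A row $x=(x_1\ \ x_2)$ equalizes the pair $p_1;f$ and $p_2$ exactly when $x_2=x_1;f$, that is, when $x=x_1;\gamma$. Also $\gamma$ is monic, because $\gamma;p_1=\id_A$. So $\gamma$ is an equalizer of this pair. If $e$ is a \dg-equalizer of the same pair, then $\gamma=u;e$ for an isomorphism $u$, and
\[
\id_A+f;f^\dagger=\gamma;\gamma^\dagger=u;e;e^\dagger;u^\dagger=u;u^\dagger
\]
is a composite of isomorphisms.
\end{proof}

\subsection*{Negatives}

We now apply this to the codiagonal.

\begin{lemma}[Negatives]\label{negatives}
Every hom-set is an abelian group under addition.
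\end{lemma}

\begin{proof}
Fix an object $A$, and write $1$ for $\id_A$. Taking $f=\binom11:A\oplus A\to A$ in Lemma~\ref{graph}, we find that
\[
\id_{A\oplus A}+f;f^\dagger=\begin{pmatrix}2&1\\1&2\end{pmatrix}
\]
is invertible. The first row $(a\ \ b)$ of its inverse satisfies $2a+b=1$ and $a+2b=0$. Hence
\[
1+3b=2a+4b=2(a+2b)=0,
\]
and so every $g:A\to B$ has the negative $(3b);g$.
\end{proof}

\section{The scalars form a field}

Suppose now that our \dg-category is also monoidal, with tensor unit $I$. No compatibility between the tensor product and the adjoint is required. Write $S:=\Hom(I,I)$ for the semiring of \emph{scalars}, and $F:=\{a\in S\mid a^\dagger=a\}$ for the self-adjoint ones. The unit is \emph{simple} if each monic map into $I$ is zero or invertible. The category is \emph{nontrivial} if $0\neq1$ in $S$.\footnote{In~\cite{vicary} nontriviality is glossed as having more than one morphism, and is used in the form $0\neq1$. The latter is necessary for an embedding into a field, so nothing is lost by taking it as the definition.} An involution is allowed to be the identity, as it is for the real numbers.

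\begin{theorem}\label{main}
Let a nontrivial monoidal \dg-category have a simple tensor unit and all finite \dg-limits, or merely finite \dg-products and \dg-equalizers. Then $S$ is a field of characteristic~0, the adjoint is an involution on it, and the fixed field $F$ can be ordered.
\end{theorem}

\noindent
This contains~\cite[Theorem~3.1]{vicary}, since the embedding required there can be taken to be the identity. We prove it in three steps, keeping its hypotheses throughout the section.

\subsection*{The scalars as a ring}

Commutativity is a well-known observation of Kelly and Laplaza~\cite{kl}.

\begin{lemma}\label{ring}
The scalars form a commutative ring, on which the adjoint is an involution.
\end{lemma}

\begin{proof}
They form a ring by Lemma~\ref{negatives}. The two unit isomorphisms $I\otimes I\to I$ coincide; call them $\lambda$. By naturality, $a=\lambda^{-1};(a\otimes\id);\lambda$ and $b=\lambda^{-1};(\id\otimes b);\lambda$ for all scalars $a$ and $b$. These commute, because $a\otimes\id$ and $\id\otimes b$ do. The adjoint preserves $1$ and products by functoriality and commutativity, and preserves sums by Lemma~\ref{matrices}.
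\end{proof}

\subsection*{Division}

With subtraction available, the usual proof of Schur's lemma applies.

\begin{lemma}\label{schur}
Every nonzero scalar is invertible.
\end{lemma}

\begin{proof}
Let $a\neq0$, and let $k$ be an equalizer of $a$ and $0$. Then $k$ is a monic map into $I$. It is not invertible, since $k;a=0$ and $a\neq 0$, so $k=0$. If $x;a=y;a$, then $x-y$ factors through $k$, and hence $x=y$. Thus $a$ is a nonzero monic map into $I$, and is invertible.
\end{proof}

\subsection*{Characteristic and order}

We use the following classical criterion.

\begin{theorem}[Artin--Schreier~\cite{as}]\label{artinschreier}
A field can be ordered if and only if $-1$ is not a sum of squares in it.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{ring} and~\ref{schur}, $S$ is an involutive field, so $F$ is a subfield. Given $a_1,\dots,a_n\in F$, apply Lemma~\ref{graph} to the row $f=(a_1\ \cdots\ a_n):I\to I^{\oplus n}$. The scalar
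\[
\id_I+f;f^\dagger=1+a_1^2+\dots+a_n^2
\]
is invertible, and therefore nonzero. So $F$ can be ordered, by Theorem~\ref{artinschreier}. Taking every $a_i=1$ shows that the characteristic is~0.
\end{proof}

\section{Reaching the complex numbers}

The second main result of~\cite{vicary} assumes further that the self-adjoint scalars are \emph{Dedekind-complete}. This includes the requirement that $F$ carries a total order such that $a\leq b$ implies $a+c\leq b+c$, products of nonnegative elements are nonnegative, and every nonempty set with an upper bound has a least one. We need nothing more. Since $F$ is already a field, we can use the classical fact that an ordered field with this last property is isomorphic to $\mathbb R$.

\begin{theorem}\label{complex}
Under the hypotheses of Theorem~\ref{main}, suppose that $F$ is Dedekind-complete. Then $S$ is isomorphic, as an involutive field, either to $\mathbb R$ with the trivial involution or to $\mathbb C$ with complex conjugation.
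\end{theorem}

\begin{proof}
Identify $F$ with $\mathbb R$. If $S=F$ there is nothing more to show. Otherwise choose $x\notin F$ and put $y:=x-x^\dagger$. Then $y^\dagger=-y\neq y$, so $y\notin F$ while $y^2\in F$. The real number $y^2$ has no square root in $F$, since its only square roots in $S$ are $\pm y$. Hence $y^2=-r^2$ for some nonzero $r\in F$, and $j:=y/r$ satisfies $j^2=-1$ and $j^\dagger=-j$. Every $z\in S$ can be written as
\[
z=\frac{z+z^\dagger}{2}+j\,\frac{z-z^\dagger}{2j},
\]
where both fractions lie in $F$. So $s+it\mapsto s+jt$ is a surjective homomorphism of fields $\mathbb C\to S$, hence an isomorphism, and it carries conjugation to the adjoint.
\end{proof}

\noindent
In either case $S$ embeds into $\mathbb C$ compatibly with the involutions, which is the conclusion of~\cite[Theorem~4.2]{vicary}. The discussion there leaves room for a third possibility, $S=\mathbb R^{\geq0}$. By Lemma~\ref{negatives} this never occurs.

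\section{Technical discussion}

We close with two remarks on the hypotheses. Neither is needed for the proofs above.

\subsection*{A weaker form of simplicity}

Simplicity is defined in~\cite{vicary} using monic maps, as we have done, but some passages there mention only \dg-subobjects. The embedding theorem also holds on this weaker reading, at the cost of passing to fractions.

\begin{theorem}
In the hypotheses of Theorem~\ref{main}, replace simplicity by the condition that each isometry into $I$ is zero or invertible. Then $S$ is an integral domain, and the adjoint extends to its field of fractions $Q$, which has characteristic~0 and orderable fixed field.
\end{theorem}

\begin{proof}
Lemma~\ref{ring} is unaffected. Choosing $k$ to be a \dg-equalizer in the proof of Lemma~\ref{schur} shows that nonzero scalars are monic. So $S$ is a domain, and $(a/b)^\dagger:=a^\dagger/b^\dagger$ extends the involution to $Q$.

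Next, $f;f^\dagger=0$ implies $f=0$, by the argument of~\cite[Lemma~2.5]{vicary}: if $k$ is a \dg-equalizer of $f^\dagger$ and $0$, then $f=g;k$ for some $g$, and $g=f;k^\dagger=(k;f^\dagger)^\dagger=0$.

Now let $x_1,\dots,x_n\in Q$ be self-adjoint, with common denominator $d\in S$. The row $f=(d\ \ dx_1\ \cdots\ dx_n)$ is nonzero, so
\[
0\neq f;f^\dagger=dd^\dagger\,(1+x_1^2+\dots+x_n^2).
\]
The characteristic and the order follow as in the proof of Theorem~\ref{main}.
\end{proof}

\subsection*{The kernel axiom}

Lemma~\ref{negatives} uses neither a tensor product nor a simple object, so it applies more widely.

\begin{lemma}
In a \dg-category with finite \dg-products and \dg-equalizers, every isometry is a kernel.
\end{lemma}

\begin{proof}
Let $m:A\to B$ be an isometry. By Lemma~\ref{negatives} we can form $q:=\id_B-m^\dagger;m$, and $m;q=0$. If $x;q=0$ then $x=(x;m^\dagger);m$, and this factorization is unique because $m$ is monic. So $m$ is a kernel of $q$.
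\end{proof}

\noindent
A \dg-category with a zero object and \dg-biproducts has a canonical enrichment in commutative monoids, for which those biproducts satisfy \eqref{norm}. The axiom that every isometry is a kernel, labelled (K) in the characterizations of the category of Hilbert spaces in~\cite{hk,lt}, therefore follows from their axioms (D), (B) and (E), which provide the adjoint, the \dg-biproducts and the \dg-equalizers.

It matters here that we have \dg-equalizers of arbitrary pairs. The category of sets and relations has \dg-biproducts and isometric kernels~\cite{hj}, but no negatives. Before subtraction is available, the graph of a morphism is known only to be an equalizer, and it is the isometric form of this equalizer that produces $-1$.

\end{document}
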